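\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vect}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

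\begin{document}
\title[Local rigidity via decay of matrix coefficients]
{Local rigidity of parabolic algebraic actions via decay of matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~J.~Wang's theorems on $C^\infty$ local rigidity of
abelian algebraic actions with weak or no hyperbolicity. The linearized equation
is solved approximately by a spectral cutoff along a unipotent flow, and the only
input from representation theory is polynomial decay of matrix coefficients. One
argument proves both theorems, under weaker hypotheses. It also gives local
rigidity for the abelian subgroups of maximal dimension in $SL(4,\RR)$ and
$SL(5,\RR)$, two cases that Wang left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Abelian algebraic actions}
Throughout, $G$ is a connected semisimple Lie group with finite center and no
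compact factors, $\Gamma$ is a cocompact irreducible lattice in $G$, and
$A\cong\RR^q$ is a closed subgroup. The Lie algebras of $G$ and $A$ are $\fg$ and
$\fa$. We study the action $\alpha_A$ of $A$ on $\cX=G/\Gamma$ by left
translations. An element $u\in\fg$ is \emph{nilpotent} if $\ad_u$ is nilpotent.
When $\fa\neq0$ consists of such elements the action is \emph{parabolic}: nearby
orbits separate at most polynomially.

\subsection{Rigidity and stability}
The distance between two smooth $A$-actions is measured on their generating vector
fields. The action $\alpha_A$ is \emph{$C^{\infty,\ell,\infty}$ locally rigid} if
for every $C^\infty$ action $\tilde\alpha$ close enough to it in $C^\ell$ there are
a $C^\infty$ diffeomorphism $h$ of $\cX$ and an automorphism $\mathfrak i$ of $A$
with
\[
 h(\tilde\alpha(a,x))=\alpha_A(\mathfrak i(a),h(x)),\qquad a\in A,\ x\in\cX .
\]

Perturbations inside $G$ are controlled by the following finite-dimensional
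condition \cite[Definition 5.2]{W1}.

\begin{definition}\label{de:geo}
Fix a basis $E_1,\dots,E_q$ of $\fa$. The action $\alpha_A$ is
\emph{geometrically stable} if there are $c_0,C>0$ with the following property.
Suppose that $E_i'\in\fg$, $\sum_i|E_i'-E_i|<c$, and $c+\omega<c_0$, where
$\omega=\max_{i,j}|[E_i',E_j']|$. Then there are a $q\times q$ matrix $\mathcal T$
and $g\in G$, each within $Cc$ of the identity, such that
\[
 \Big|\sum_j\mathcal T_{ij}E_j'-\Ad_gE_i\Big|\le C(\omega+c^2),\qquad 1\le i\le q .
\]
\end{definition}

\subsection{History and motivation}
Katok and Spatzier \cite{KaS} proved local rigidity of the standard higher rank
Anosov actions by using invariant foliations, and the geometric method was later
carried to many partially hyperbolic actions; see \cite{VW}. A second method,
which goes back to Moser \cite{Mo} and was developed by Damjanovi\'c and Katok
\cite{DK}, solves the linearized conjugacy equation approximately and then runs a
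KAM iteration. It needs no foliations, and it has been applied to parabolic
actions on Heisenberg nilmanifolds \cite{DT} and on tori \cite{DFS}.

On semisimple quotients, the linear theory of unipotent flows starts with the work
of Flaminio and Forni \cite{FF} on the horocycle flow. Building on it,
Mieczkowski \cite{Mi} and Ram\'irez \cite{R} proved cocycle rigidity for two
unipotent flows that lie in commuting copies of $SL(2,\RR)$. Passing from cocycles
to approximate cocycles is difficult, because the invariant distributions of the
horocycle flow have unbounded order. Wang \cite{W1} overcame this and obtained
Theorems \ref{th:prod} and \ref{th:sl} below. That proof, the only one known to
us, works through the unitary dual of $SL(2,\RR)$, treats the two theorems
separately, and ends with a KAM scheme whose parameters are chosen adaptively from
the high norms of the error. It suggests two questions.

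\smallskip
$(Q_1)$ Can these theorems be proved without analyzing the obstructions to the
cohomological equation?

\smallskip
$(Q_2)$ Is the action of an abelian subgroup of maximal dimension in $SL(n,\RR)$
locally rigid for $n=4,5$? This is asked in \cite{W1} for all $n\ge4$ and is proved
there for $n\ge6$.

\smallskip
We answer both affirmatively.

\subsection{Results of the paper}
We reprove the two main theorems of \cite{W1}.

\begin{theorem}[{\cite[Theorem 1.1]{W1}}]\label{th:prod}
Let $G=G_1\times\dots\times G_k$ with $k\ge2$ and $G_1=SL(n,\RR)$, $n\ge2$. Assume
that $\fa$ contains a nonzero root vector of $G_1$ and a nonzero nilpotent element
of $\mathrm{Lie}(G_2\times\dots\times G_k)$. If $\alpha_A$ is geometrically stable,
then it is $C^{\infty,\ell,\infty}$ locally rigid for some $\ell\in\NN$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{W1}}]\label{th:sl}
Let $G=SL(n,\RR)$, $n\ge6$. Assume that $\fa$ contains the root spaces of three
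distinct roots, no two of which differ by a root. If $\alpha_A$ is geometrically
stable, then it is $C^{\infty,\ell,\infty}$ locally rigid for some $\ell\in\NN$.
\end{theorem}

Both are cases of one statement. Adapting a term from \cite{W1}, we call two
nonzero nilpotent elements $u,v\in\fg$ \emph{friendly} if they lie in subalgebras
$\fs_u,\fs_v\cong\fsl(2,\RR)$ with $[\fs_u,\fs_v]=0$.

\begin{theorem}\label{th:main}
Assume the following two conditions.
\begin{enumerate}
\item[(F)] There is a finite set $\cU\subset\fa$ of at least two nilpotent
elements, any two of which are joined by a chain of friendly pairs in $\cU$, such
that the centralizers of the elements of $\cU$ together span $\fg$.
\item[(S)] Every linear map $\zeta:\fa\to\fg$ that satisfies
$[E,\zeta(E')]=[E',\zeta(E)]$ for all $E,E'\in\fa$ has the form
$\zeta(E)=[E,Z]+\tau E$ with $Z\in\fg$ and $\tau\in\End(\fa)$.
\end{enumerate}
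Then $\alpha_A$ is $C^{\infty,\ell,\infty}$ locally rigid for some $\ell\in\NN$.
\end{theorem}

Condition (S) follows from geometric stability (Lemma \ref{le:geo}).

\begin{corollary}\label{cor:block}
Let $G=SL(j+k,\RR)$ with $j,k\ge2$, and let $A$ be the group of all block matrices
$\left(\begin{smallmatrix}I_j&*\\0&I_k\end{smallmatrix}\right)$. Then $\alpha_A$ is
$C^{\infty,\ell,\infty}$ locally rigid for some $\ell\in\NN$.
\end{corollary}

The subgroups in $(Q_2)$ are, up to conjugacy, those with $|j-k|\le1$. We do not
revisit the other applications given in \cite{W1}, such as the transversal rigidity
of actions that are not geometrically stable.

\section{Proof strategy}

\subsection{The linearized equation}
A perturbation of $\alpha_A$ is given by vector fields $p_E$, $E\in\fa$, that almost
satisfy $\cL_Ep_{E'}=\cL_{E'}p_E$, where $\cL$ is the Lie derivative. We need one
smooth vector field $\Theta$ with $\cL_E\Theta\approx p_E$ for all $E$.

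For $u\in\cU$ we invert $\cL_u$ away from a small interval around $0$ in the
spectrum of $u$, and apply this inverse to $p_u$. By mixing, the result $\eta_u$
almost solves the equation for every $E\in\fa$ at once. Its defect is that we
control its derivatives only along the centralizer of $u$.

The main point is that $\eta_u\approx\eta_v$ when $u$ and $v$ are friendly. Indeed,
the mixing estimate for $v$ needs derivatives only along $\fs_v$, and these
commute with $u$. So all the $\eta_u$ nearly coincide. Each direction in a suitable
basis of $\fg$ is a good direction for one of them, and hence a single convolution
on $G$ smooths $\eta_u$ while hardly changing it. This gives $\Theta$.

\subsection{The iteration}
One step turns an error $\epsilon$ into roughly $\epsilon^{1+\theta}$, for a small
$\theta>0$. At step $n$ we smooth at frequency $N_n=N_{n-1}^{1+\theta/2}$. The
$C^r$ norm of the error entering this step is at most about $N_{n-1}^r$, so its
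part above frequency $N_n$ is smaller than every power of $N_n^{-1}$. This yields
$C^\infty$ convergence with a schedule fixed in advance.

\subsection{Relation to earlier arguments}
The KAM framework and the use of commutativity to compare the equations of
different generators (the ``higher rank trick'') come from \cite{Mo,DK}. Commuting
copies of $SL(2,\RR)$ are used in \cite{Mi,R}. From \cite{W1} we take two ideas: to
cover $\fg$ by centralizers of elements of $\fa$, and to smooth along directions
that commute with a generator. Exponential mixing replaces explicit harmonic
analysis in the KAM schemes of Spatzier and Yang \cite{SY} and of Wang \cite{W2}
for partially hyperbolic actions, and decay estimates in partial Sobolev norms are
applied to cohomological equations in \cite{W3}.

What we add is the comparison of the cutoff solutions in Steps 2 and 3 of
Section \ref{sec:split}. With it we need no classification of representations, no
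invariant distributions, no induction over Jordan blocks and no special ordering of
the smoothing operators. No result of \cite{W1} is used.

\section{Notations and preparatory steps}

Put $m=\dim G$ and fix an inner product on $\fg$. From here through
Section \ref{sec:kam} we assume (F) and (S), except in Lemma \ref{le:geo}.

\begin{enumerate}
\item Let $\pi(g)f(x)=f(g^{-1}x)$ and $Yf=\frac{d}{dt}\big|_{t=0}\pi(e^{tY})f$ for
$Y\in\fg$. This identifies $\fg$ with a Lie algebra of vector fields that trivializes
$T\cX$. Thus $\Vect(\cX)=C^\infty(\cX,\fg)$, and
\[
 \cL_Yf=[Y,f]=Yf+\ad_Yf ,
\]
where $Y$ and $\pi(g)$ act on each coordinate of $f$.

\item $\norm{f}$ is the $L^2$ norm for the invariant probability measure, and $|f|_r$
is the $C^r$ norm. The indices $r\ge0$ and $s\ge1$ are always integers. We use the
interpolation inequality \cite{H}
\begin{equation}\label{eq:interp}
 |f|_j\le C_r|f|_i^{\frac{r-j}{r-i}}|f|_r^{\frac{j-i}{r-i}},
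 \qquad i\le j\le r,\quad i<r .
\end{equation}

\item $\cH$ is the space of $\fg$-valued $L^2$ functions with zero average. We
complexify it when applying the spectral theorem. All operators below preserve real
functions.

\item By (F), we may fix a basis $Y_1,\dots,Y_m$ of $\fg$ such that each $Y_k$
commutes with some element of $\cU$.

\item $C$ denotes a constant that depends only on $G$, $\Gamma$, $A$ and our fixed
choices. Subscripts indicate any further dependence.
\end{enumerate}

\section{Preliminaries on unitary representation theory}

\subsection{Decay of matrix coefficients}
We use two standard facts.

\begin{theorem}\label{th:input}
\begin{enumerate}
\item For some $k\in\NN$, the $k$-th tensor power of $L^2_0(G/\Gamma)$ is weakly
contained in the regular representation of $G$.
\item Let $H$ be a connected semisimple Lie group with finite center, $K$ a maximal
compact subgroup, and $\Xi$ the Harish-Chandra function. If a unitary
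representation $\varpi$ of $H$ is weakly contained in the regular representation
and $\xi,\xi'$ are eigenvectors of $K$, then
$|\langle\varpi(g)\xi,\xi'\rangle|\le\Xi(g)\norm{\xi}\norm{\xi'}$ for all $g\in H$.
\end{enumerate}
\end{theorem}

Part (1) is the strong spectral gap; see \cite[Introduction]{KS} and \cite{KM}. It
is often stated as $L^{2k}$ integrability of a dense set of matrix coefficients,
which gives the form above by \cite[Theorem 1]{CHH}. Part (2) is
\cite[Theorem 2]{CHH}.

\subsection{Spectral cutoffs}
Let $u\in\fg$ be nilpotent. As the generator of a unitary group on $\cH$, it is a
skew-adjoint operator. For $T\ge1$ let $P_u^T$ be its spectral projection onto
$\{i\lambda:|\lambda|\le T^{-1/m}\}$.

\begin{lemma}\label{le:mix}
There is $\delta\in(0,1)$ with the following property. If $u\ne0$ is a nilpotent
element of a subalgebra $\fs\cong\fsl(2,\RR)$ of $\fg$, then there is $W\in\fs$ such
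that
\[
 \norm{P_u^Tf}\le C_{u,\fs}\,T^{-\delta}\big(\norm{f}+\norm{Wf}\big)
\]
for all $T\ge1$ and all $f\in\cH$ in the domain of $W$.
\end{lemma}

\begin{proof}
It suffices to treat scalar $f$. The connected subgroup $H$ with Lie algebra $\fs$
is closed and has finite center, because $G$ has finite center. Let $W$ generate a
maximal compact subgroup $K$ of $H$, which is a circle. Expand $f=\sum f_n$ in
eigenvectors of $K$. By the Cauchy--Schwarz inequality,
$\sum\norm{f_n}\le C(\norm f+\norm{Wf})$.

Weak containment in the regular representation passes to closed subgroups. So
Theorem \ref{th:input} applies to $f_n^{\otimes k}$ and $f_{n'}^{\otimes k}$. Since
$\Xi(e^{tu})\le C(1+|t|)^{-1/2}$, taking $k$-th roots and summing over $n,n'$ gives
\[
 |\langle\pi(e^{tu})f,f\rangle|\le C(1+|t|)^{-\frac1{2k}}\big(\norm f+\norm{Wf}\big)^2 .
\]
Put $L=T^{1/m}$. For $|\lambda|\le1/L$ we have
$|\frac1L\int_0^Le^{it\lambda}dt|\ge\frac12$. Hence
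\[
 \norm{P_u^Tf}^2\le4\Big\|\frac1L\int_0^L\pi(e^{tu})f\,dt\Big\|^2
 \le CL^{-\frac1{2k}}\big(\norm f+\norm{Wf}\big)^2 ,
\]
and we take $\delta=1/(4km)$.
\end{proof}

On the range of $1-P_u^T$ the operator $u$ has an inverse of norm at most
$T^{1/m}$. Also $\ad_u$ commutes with $u$, and $\ad_u^m=0$. Therefore
\[
 B_u^T=\sum_{j=0}^{m-1}(-\ad_u)^j\,u^{-j-1}(1-P_u^T)
\]
is a bounded operator on $\cH$, and
\begin{equation}\label{eq:B}
 \norm{B_u^T}\le C_uT,\qquad B_u^T\cL_uf=(1-P_u^T)f
\end{equation}
for $f$ in the domain of $u$.

If $[Y,u]=0$, then $P_u^T$ and $B_u^T$ commute with $\pi(e^{tY})$ and with $\ad_Y$.
So they preserve the domain of each power of $Y$, and they commute there with that
power and with $\cL_Y$. For commuting nilpotent elements $u,v$, the operators
$P_u^T,B_u^T$ commute with $P_v^T,B_v^T$.

\section{Conjugacy problem and linearization}

\subsection{Cochains}
A \emph{cochain} is a linear map $p:\fa\to\Vect(\cX)$, $E\mapsto p_E$. For a vector
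field $\Theta$ and a cochain $p$, put
\[
 (d\Theta)_E=\cL_E\Theta,\qquad dp(E,E')=\cL_Ep_{E'}-\cL_{E'}p_E .
\]
Norms of $p$ and $dp$ are suprema over unit vectors $E,E'$. Averaging over $\cX$
commutes with $d$.

A smooth action $\tilde\alpha$ of $A$ is described by the cochain $F$ for which
$F_E$ generates the flow $\tilde\alpha(e^{-tE},\cdot)$. Write $F_E=E+p_E$ and call
$p$ the \emph{error} of $F$. The fields $F_E$ commute, so
$dp(E,E')=-[p_E,p_{E'}]$ and
\begin{equation}\label{eq:quad}
 |dp|_0\le C|p|_0|p|_1 .
\end{equation}

\subsection{Constant cochains}
Condition (S) says that on constant cochains $\zeta:\fa\to\fg$ the kernel of $d$ is
the subspace
\[
 \mathcal B=\{dZ+\tau:\ Z\in\fg,\ \tau\in\End(\fa)\}.
\]
These spaces are finite-dimensional. Projecting orthogonally onto $\ker d$, we can
therefore write any constant cochain as
\begin{equation}\label{eq:const}
 \zeta=dZ+\tau+\zeta',\qquad |Z|+|\tau|\le C|\zeta|,\qquad |\zeta'|\le C|d\zeta| .
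\end{equation}

\begin{lemma}\label{le:geo}
Geometric stability implies \textup{(S)}.
\end{lemma}

\begin{proof}
Let $d\zeta=0$ and $E_i'=E_i+t\zeta(E_i)$ with $t>0$ small. Then
$[E_i',E_j']=O(t^2)$, and Definition \ref{de:geo} applies with $c=O(t)$. Write
$g=e^{Z_t}$, and define $\tau_t\in\End(\fa)$ by
$E_i+\tau_tE_i=\sum_j\mathcal T_{ij}E_j$. Both $Z_t$ and $\tau_t$ are $O(t)$. The
inequality in the definition becomes $t\zeta+\tau_t+dZ_t=O(t^2)$. So the distance
from $\zeta$ to $\mathcal B$ is $O(t)$, and hence zero.
\end{proof}

\subsection{Coordinate changes}
We recall the usual estimate for pullbacks.

\begin{lemma}\label{le:flow}
Let $h_t$ be the flow of $\Theta\in\Vect(\cX)$, where $|\Theta|_1\le1$. For
$f\in\Vect(\cX)$ and $0\le t\le1$,
\[
 |h_t^*f|_r\le C_r\big(|f|_r+|\Theta|_{r+1}|f|_0\big).
\]
\end{lemma}

\begin{proof}
The field $f_t=h_t^*f$ satisfies $\partial_tf_t=[\Theta,f_t]$. Let $D$ be a product
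of at most $r$ of the $Y_k$. Then $(\partial_t-\Theta)Df_t$ is a sum of products of
a derivative of $\Theta$ of order $i$ and a derivative of $f_t$ of order $j$, with
$i+j\le r+1$ and $j\le r$. By \eqref{eq:interp} it is bounded by
$C_r(|\Theta|_1|f_t|_r+|\Theta|_{r+1}|f_t|_0)$. Integrate along the flow lines and
apply Gronwall's inequality, first for $r=0$ and then for general $r$.
\end{proof}

\section{Directional smoothing operators}

Fix a real Schwartz function $\psi$ on $\RR$ with $\int\psi=1$ and
$\int t^j\psi(t)\,dt=0$ for all $j\ge1$. Fix $\chi\in C_c^\infty(\RR)$ equal to $1$
near $0$. We take its support so small that
$(t_1,\dots,t_m)\mapsto e^{t_1Y_1}\cdots e^{t_mY_m}$ is a chart of $G$ on a
neighborhood of $(\operatorname{supp}\chi)^m$. For $N\ge1$ put
\[
 S_{N,k}=\int_\RR N\psi(Nt)\chi(t)\,\pi(e^{tY_k})\,dt,\qquad
 S_N=S_{N,1}\cdots S_{N,m}.
\]
These operators are bounded on $L^2$ and on $C^0$, uniformly in $N$, and
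\begin{equation}\label{eq:tele}
 1-S_N=\sum_{k=1}^mS_{N,1}\cdots S_{N,k-1}(1-S_{N,k}).
\end{equation}

\begin{lemma}\label{le:smooth}
\begin{enumerate}
\item For $f\in C^s$, both $|f-S_{N,k}f|_0$ and $|f-S_Nf|_0$ are at most
$C_sN^{-s}|f|_s$.
\item For $f\in L^2$, the function $S_Nf$ is smooth and
$|S_Nf|_r\le C_rN^{m+r}\norm f$.
\item If $Y\in\fg$, $|Y|\le1$, and $f\in L^2$ is in the domain of $Y$, then
$|S_N\cL_Yf|_0\le CN^{m+1}\norm f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$, the function $t\mapsto\chi(t)f(e^{-tY_k}x)$ has $C^s(\RR)$ norm at most
$C_s|f|_s$. Taylor's formula and the moment conditions give (1) for $S_{N,k}$, and
\eqref{eq:tele} gives it for $S_N$.

By the choice of $\chi$ we have $S_N=\int_GK_N(g)\pi(g)\,dg$, where $K_N$ is
supported in a fixed compact set $\Omega$ and has $C^r$ norm at most $C_rN^{m+r}$.
Derivatives on either side of $S_N$ can be moved onto $K_N$. Since $\cX$ is compact,
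$\int_\Omega|f(g^{-1}x)|\,dg\le C\norm f$ uniformly in $x$. This proves (2) and (3).
\end{proof}

\section{Construction of the splitting}\label{sec:split}

\subsection{Main estimate}
Let $\delta$ be as in Lemma \ref{le:mix} and put $\sigma=2m+3+1/\delta$.

\begin{theorem}\label{th:split}
For every cochain $p$ and all $N,T\ge1$ there are $\Theta\in\Vect(\cX)$ and
$\tau\in\End(\fa)$ such that $R=p-d\Theta-\tau$ satisfies, for all $r$ and $s$,
\begin{gather}
 |\tau|\le C|p|_0,\qquad |\Theta|_r\le C_rN^{m+r}T|p|_0,\label{eq:Theta}\\
 |R|_0\le C_sN^{\sigma}\big(T^{-\delta}|p|_1+T^2|dp|_0+T^2N^{-s}|p|_s\big).
 \label{eq:R}
\end{gather}
\end{theorem}

\subsection{Proof of Theorem \ref{th:split}}
The average of $p$ is handled by \eqref{eq:const}. So we assume that $p$ has zero
average, and we take $\tau=0$. Write $P_u=P_u^T$ and $B_u=B_u^T$, and define
\[
 \eta_u=B_up_u\quad(u\in\cU),\qquad
 \rho=T^2\big(|dp|_0+N^{-s}|p|_s\big),\qquad \Delta=T^{-\delta}|p|_1+\rho .
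\]
Fix one element of $\cU$, call the corresponding field $\eta$, and set
\[
 \Theta=S_N\eta .
\]
This choice does not depend on $r$ or $s$. Since $\norm\eta\le CT|p|_0$, the bound
\eqref{eq:Theta} follows from Lemma \ref{le:smooth}(2). It remains to prove that
$|R|_0\le C_sN^\sigma\Delta$.

\smallskip
\noindent\textbf{Step 1: Each $\eta_u$ is an approximate solution.}
Let $E\in\fa$. Since $E$ commutes with $u$, \eqref{eq:B} gives
\begin{equation}\label{eq:basic}
 \cL_E\eta_u=B_u\big(\cL_up_E+dp(E,u)\big)=(1-P_u)p_E+B_u\,dp(E,u).
\end{equation}
For $|E|\le1$ this yields, with Lemma \ref{le:mix} for the second bound,
\begin{equation}\label{eq:step1}
 \norm{\cL_E\eta_u}\le C(|p|_0+\rho),\qquad \norm{\cL_E\eta_u-p_E}\le C\Delta .
\end{equation}

\smallskip
\noindent\textbf{Step 2: If $u,v\in\cU$ are friendly, then $P_v\eta_u$ is small.}
Let $W\in\fs_v$ be given by Lemma \ref{le:mix} for $v$. It commutes with $u$, so
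\[
 \norm{W^s\eta_u}=\norm{B_uW^sp_u}\le C_sT|p|_s\le C_sN^s\rho .
\]
The spectral theorem for $W$ and the inequality
$|\lambda|\le N+N^{1-s}|\lambda|^s$ give
$\norm{W\eta_u}\le N(\norm{\eta_u}+C_s\rho)$. Hence for every $T'\ge1$,
\begin{equation}\label{eq:low}
 \norm{P_v^{T'}\eta_u}\le C_*N(T')^{-\delta}\big(\norm{\eta_u}+C_s\rho\big),
\end{equation}
where $C_*\ge1$ does not depend on $s$.

We use \eqref{eq:low} twice. First take $T'=(2C_*N)^{1/\delta}$. By \eqref{eq:B} we
have $\eta_u=P_v^{T'}\eta_u+B_v^{T'}\cL_v\eta_u$, so \eqref{eq:low} and
\eqref{eq:step1} give
\[
 \norm{\eta_u}\le\tfrac12\norm{\eta_u}+C_s\rho+CN^{1/\delta}(|p|_0+\rho).
\]
Therefore $\norm{\eta_u}\le C_sN^{1/\delta}(|p|_0+\rho)$. Note that the coefficient
of $|p|_0$ no longer involves $T$. Now insert this bound into \eqref{eq:low} with
$T'=T$:
\begin{equation}\label{eq:step2}
 \norm{P_v\eta_u}\le C_sN^{1+1/\delta}\Delta .
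\end{equation}

\smallskip
\noindent\textbf{Step 3: All the $\eta_u$ nearly coincide.}
Let $u,v\in\cU$ be friendly. Applying $B_v$ to \eqref{eq:basic} with $E=v$ gives
\[
 (1-P_v)\eta_u=(1-P_u)\eta_v+B_vB_u\,dp(v,u).
\]
The last term has norm at most $C\rho$. By \eqref{eq:step2} and the same estimate
with $u$ and $v$ exchanged,
\begin{equation}\label{eq:step3}
 \norm{\eta_u-\eta_v}\le C_sN^{1+1/\delta}\Delta .
\end{equation}
Following chains of friendly pairs, we obtain \eqref{eq:step3} for all
$u,v\in\cU$.

\smallskip
\noindent\textbf{Step 4: Smoothing hardly changes $\eta$.}
Given $k$, choose $u\in\cU$ commuting with $Y_k$. Then $S_{N,k}$ commutes with $B_u$,
and
\[
 (1-S_{N,k})\eta=(1-S_{N,k})(\eta-\eta_u)+B_u(1-S_{N,k})p_u .
\]
The first term is bounded by \eqref{eq:step3}. By Lemma \ref{le:smooth}(1), the second
has norm at most $C_sTN^{-s}|p|_s\le C_s\rho$. Summing in \eqref{eq:tele}, we get
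\begin{equation}\label{eq:step4}
 \norm{\eta-\Theta}\le C_sN^{1+1/\delta}\Delta .
\end{equation}

\smallskip
\noindent\textbf{Step 5: The uniform estimate for $R$.}
For $|E|\le1$ write $R_E=(p_E-\cL_E\eta)+\cL_E(\eta-\Theta)$, and put $M=N^2$. Parts
(2) and (3) of Lemma \ref{le:smooth}, together with \eqref{eq:step1} and
\eqref{eq:step4}, give
\[
 |S_MR_E|_0\le C_sM^{m+1}N^{1+1/\delta}\Delta=C_sN^\sigma\Delta .
\]
On the other hand, $R_E=p_E-\cL_E\Theta$ is smooth. Lemma \ref{le:smooth}(1) and
\eqref{eq:Theta} give
\[
 |R_E-S_MR_E|_0\le C_sN^{-2s}\big(|p|_s+N^{m+s+1}T|p|_0\big)\le C_sN^{m+1}\rho .
\]
Adding the two bounds proves \eqref{eq:R}. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:kam}

\subsection{The iterative step}
Put $b=\sigma+1$ and $\theta=\delta/4$. Thus $b\ge2m+4$ and $0<\theta<\frac14$.

\begin{proposition}\label{po:step}
There is $N_*\ge2$ with the following property. Let $N\ge N_*$, and let $F$ describe
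a smooth $A$-action whose error $p$ satisfies $\epsilon:=|p|_0\le N^{-b}$. Then there
are $\Theta\in\Vect(\cX)$ and $\tau\in\End(\fa)$ with
\begin{equation}\label{eq:size}
 |\tau|\le C\epsilon\le\tfrac12,\qquad |\Theta|_r\le C_rN^{m+r}\epsilon^{3/4},
\end{equation}
such that, if $h$ is the time-one map of $\Theta$, the error $p'$ of
$F'=(h^*F)\circ(1+\tau)^{-1}$ satisfies, for all $r$ and $s$,
\begin{align}
 |p'|_r&\le C_r\big(|p|_r+N^r\big),\label{eq:high}\\
 |p'|_0&\le C_sN^b\big(\epsilon^{1+\theta}+N^{-s}|p|_{2s}^{1/2}\big).\label{eq:new}
\end{align}
\end{proposition}

\begin{proof}
If $\epsilon=0$, take $\Theta=0$ and $\tau=0$. Otherwise apply Theorem \ref{th:split}
with $T=\epsilon^{-1/4}$. This gives \eqref{eq:size} when $N_*$ is large. Since
$\epsilon^{3/4}\le N^{-m-2}$, we have $|\Theta|_{r+1}\le C_rN^{r-1}$. In particular
$|\Theta|_1\le1$ for large $N_*$, and \eqref{eq:high} follows from
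Lemma \ref{le:flow}.

Put $\mu=N^{-s}|p|_{2s}^{1/2}$. By \eqref{eq:interp},
\[
 N^{-s}|p|_s\le C_s\epsilon^{1/2}\mu,\qquad
 |p|_1\le C_sN\big(\epsilon+N^{-s}|p|_s\big)\le C_sN(\epsilon+\mu).
\]
Now \eqref{eq:R} and \eqref{eq:quad} give
\[
 |R|_0\le C_sN^\sigma\big(\epsilon^{\theta}|p|_1+\epsilon^{1/2}|p|_1+\mu\big)
 \le C_sN^b\big(\epsilon^{1+\theta}+\mu\big).
\]

Let $h_t$ be the flow of $\Theta$. As $[\Theta,E]=-(d\Theta)_E$, Taylor's formula
shows that $h^*F_E=E+\tau E+R_E+Q_E$, where
\[
 Q_E=\int_0^1h_t^*\Big((1-t)[\Theta,[\Theta,E]]+[\Theta,p_E]\Big)\,dt .
\]
By Lemma \ref{le:flow} with $r=0$,
\[
 |Q|_0\le C\big(|\Theta|_2^2+|\Theta|_1|p|_1\big)
 \le C_sN^{2m+4}\big(\epsilon^{3/2}+\mu\big).
\]
Since $p'=(R+Q)\circ(1+\tau)^{-1}$, this proves \eqref{eq:new}.
\end{proof}

\subsection{The iterative process}
Let $F_0$ describe the perturbation $\tilde\alpha$. Put $\kappa=1+\theta/2$ and
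$N_n=N_0^{\kappa^n}$ for $n\ge-1$, where $N_0\ge N_*$ is chosen below. Write $p_n$ for
the error of $F_n$ and $\epsilon_n=|p_n|_0$. As long as $\epsilon_n\le N_n^{-b}$,
Proposition \ref{po:step} with $N=N_n$ produces $\Theta_n$, $\tau_n$, $h_n$ and
$F_{n+1}$.

Take $C_r\ge1$ in \eqref{eq:high}. Induction on $n$ gives
$|p_n|_r\le(2C_r)^n(1+|p_0|_r)N_{n-1}^r$. Since $N_n\ge2^{\kappa^n}$, it follows that
\[
 |p_n|_r\le C_r'(1+|p_0|_r)N_n^{1+r/\kappa},
\]
where $C_r'$ is independent of $n$ and $N_0$. Insert this into \eqref{eq:new} with
$r=2s$. Given $\nu>0$, choose $s$ so large that
$b+1-s(1-1/\kappa)\le-\kappa\nu-2$, and put $\ell(\nu)=2s$. We obtain
\begin{equation}\label{eq:rec}
 \epsilon_{n+1}\le C_\nu\Big(N_n^b\epsilon_n^{1+\theta}
 +\big(1+|p_0|_{\ell(\nu)}\big)N_n^{-\kappa\nu-2}\Big),
\end{equation}
with $C_\nu$ independent of $n$, $N_0$ and $\tilde\alpha$. Let
$\nu_0=2(b+2)/\theta$. Then $\nu_0\ge b$, and
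\begin{equation}\label{eq:exp}
 b-(1+\theta)\nu\le-\kappa\nu-2\qquad\text{for all }\nu\ge\nu_0 .
\end{equation}

Set $\ell=\ell(\nu_0)$, fix $N_0\ge N_*$ with $N_0^2\ge3C_{\nu_0}$, and assume that
\[
 |p_0|_\ell\le N_0^{-\nu_0}.
\]
This is our only smallness assumption. If $\epsilon_n\le N_n^{-\nu_0}$, then the next
step is defined, and \eqref{eq:rec} and \eqref{eq:exp} give
\[
 \epsilon_{n+1}\le3C_{\nu_0}N_n^{-\kappa\nu_0-2}\le N_{n+1}^{-\nu_0}.
\]
So the process never stops, and $\epsilon_n\le N_n^{-\nu_0}$ for all $n$.

\subsection{Convergence}
From here on, implied constants may depend on $\tilde\alpha$. Suppose that
$\epsilon_n=O(N_n^{-\nu})$ for some $\nu\ge\nu_0$. Use \eqref{eq:rec} with $\nu+1$ in
place of $\nu$, and \eqref{eq:exp} for its first term. As $\kappa<2$, we find
\[
 \epsilon_{n+1}=O\big(N_n^{-\kappa\nu-2}\big)=O\big(N_{n+1}^{-\nu-1}\big).
\]
Hence $\epsilon_n=O(N_n^{-\nu})$ for every $\nu$. By \eqref{eq:size}, the numbers
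$|\tau_n|$ and, for each $r$, the numbers $|\Theta_n|_r$ tend to zero faster than any
geometric sequence.

By construction $F_n=((H_n)_*F_0)\circ J_n$, where
\[
 H_n=h_{n-1}^{-1}\circ\dots\circ h_0^{-1},\qquad
 J_n=(1+\tau_0)^{-1}\cdots(1+\tau_{n-1})^{-1}.
\]
The maps $J_n$ converge to some $J\in GL(\fa)$. To treat $H_n$, take
$\beta\in C_c^\infty((\frac12,1))$ with integral $1$. The time-dependent vector field
\[
 -\sum_{n\ge0}2^n\beta\big(2^n(1-t)\big)\,\Theta_n
\]
is smooth on $[0,1]\times\cX$, and its flow from time $0$ to time $1-2^{-n}$ is $H_n$.
So $H_n$ converges in $C^\infty$ to a $C^\infty$ diffeomorphism $h$. Since
$\epsilon_n\to0$, in the limit $h_*(F_0)_{JE}=E$ for all $E\in\fa$. Thus $h$
conjugates $\tilde\alpha$ to $\alpha_A\circ\mathfrak i$, where $\mathfrak i$ is the
automorphism of $A$ with derivative $J^{-1}$. \qed

\section{Proofs of Theorems \ref{th:prod} and \ref{th:sl} and of the corollary}

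In the two theorems (S) holds by Lemma \ref{le:geo}, so only (F) has to be checked.
We write $e_{il}$ for the matrix units. The elements $e_{il}-\frac1n\delta_{il}I$
span $\fsl(n,\RR)$. Hence, to show that a family of centralizers spans
$\fsl(n,\RR)$, it is enough to show that every $e_{il}$ commutes with a member of
$\cU$.

\subsection{Proof of Theorem \ref{th:prod}}
Write $\fg=\fg_1\oplus\fg'$ with $\fg_1=\mathrm{Lie}(G_1)$, and let $u\in\fg_1$ and
$v\in\fg'$ be the given nilpotent elements. By the Jacobson--Morozov theorem they lie
in copies of $\fsl(2,\RR)$ inside $\fg_1$ and $\fg'$, so they are friendly. Moreover
$u$ centralizes $\fg'$ and $v$ centralizes $\fg_1$. Take $\cU=\{u,v\}$. \qed

\subsection{Proof of Theorem \ref{th:sl}}
Let $\cU$ consist of the three matrix units that span the given root spaces. Let
$e_{ij}$ and $e_{i'j'}$ be two of them. They commute, so $j\ne i'$ and $j'\ne i$.
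Their roots are distinct and do not differ by a root, so $i\ne i'$ and $j\ne j'$. The
three index pairs are therefore disjoint, and the elements of $\cU$ are pairwise
friendly. The indices of any matrix unit avoid one of the three pairs, so it commutes
with a member of $\cU$. \qed

\subsection{Proof of Corollary \ref{cor:block}}
Identify $\fa$ with the $j\times k$ matrices. Two rank one elements $xy^{t}$ and
$x'y'^{t}$ are friendly if $x,x'$ are independent and $y,y'$ are independent, because
a block diagonal conjugation turns them into $e_{1,j+1}$ and $e_{2,j+2}$. Let $\cU$
consist of the units $e_{i'l'}$ with $i'\le j<l'$, together with their sum. The sum
has rank one and is friendly with each of these units. Any $e_{il}$ commutes with
$e_{i'l'}$ when $i'\ne l$ and $l'\ne i$, and such a choice exists since $j,k\ge2$.
This proves (F).

Condition (S) says that the natural map $\End(\fa)\to H^1(\fa,\fg)$ is onto, and it can
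be checked after complexification. The algebra $\fa_\CC$ is the nilradical of a
maximal parabolic subalgebra, whose Levi factor $\fl$ has dimension $j^2+k^2-1$. By
Kostant's theorem \cite[Theorem 5.14]{Ko}, the first cohomology of such a nilradical
with coefficients in a finite-dimensional irreducible $\fg_\CC$-module is an
irreducible $\fl$-module. The map above is $\fl$-equivariant, so it suffices to show
that it is nonzero. If $dZ$ takes values in $\fa_\CC$, then $Z$ lies in the
normalizer $\fl\oplus\fa_\CC$ of $\fa_\CC$. The kernel of the map thus has dimension
at most $j^2+k^2-1$, which is less than $j^2k^2=\dim\End(\fa)$. So (S) holds, and
Theorem \ref{th:main} applies. \qed

\begin{thebibliography}{99}

\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{DFS} D.~Damjanovi\'c, B.~Fayad and M.~Saprykina, \emph{KAM-rigidity for
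parabolic affine abelian actions}, arXiv:2303.04367.

\bibitem{DK} D.~Damjanovi\'c and A.~Katok, \emph{Local rigidity of partially
hyperbolic actions I. KAM method and $\mathbb Z^k$ actions on the torus}, Ann. of
Math. (2) \textbf{172} (2010), 1805--1858.

\bibitem{DT} D.~Damjanovi\'c and J.~Tanis, \emph{Transversal local rigidity of
discrete abelian actions on Heisenberg nilmanifolds}, arXiv:2003.00338.

\bibitem{FF} L.~Flaminio and G.~Forni, \emph{Invariant distributions and time
averages for horocycle flows}, Duke Math. J. \textbf{119} (2003), 465--526.

\bibitem{H} R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser},
Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{KaS} A.~Katok and R.~Spatzier, \emph{Differential rigidity of Anosov actions
of higher rank abelian groups and algebraic lattice actions}, Proc. Steklov Inst.
Math. \textbf{216} (1997), 287--314.

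\bibitem{KS} D.~Kelmer and P.~Sarnak, \emph{Strong spectral gaps for compact quotients
of products of $PSL(2,\RR)$}, J. Eur. Math. Soc. \textbf{11} (2009), 283--313.

\bibitem{KM} D.~Kleinbock and G.~Margulis, \emph{Logarithm laws for flows on
homogeneous spaces}, Invent. Math. \textbf{138} (1999), 451--494.

\bibitem{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil
theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem{Mi} D.~Mieczkowski, \emph{The first cohomology of parabolic actions for some
higher-rank abelian groups and representation theory}, J. Mod. Dyn. \textbf{1}
(2007), 61--92.

\bibitem{Mo} J.~Moser, \emph{On commuting circle mappings and simultaneous Diophantine
approximations}, Math. Z. \textbf{205} (1990), 105--121.

\bibitem{R} F.~A.~Ram\'irez, \emph{Cocycles over higher-rank abelian actions on
quotients of semisimple Lie groups}, J. Mod. Dyn. \textbf{3} (2009), 335--357.

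\bibitem{SY} R.~Spatzier and L.~Yang, \emph{Exponential mixing, KAM and smooth local
rigidity}, arXiv:2106.01585.

\bibitem{VW} K.~Vinhage and Z.~J.~Wang, \emph{Local rigidity of higher rank
homogeneous abelian actions: a complete solution via the geometric method},
arXiv:1510.00848.

\bibitem{W1} Z.~J.~Wang, \emph{Local rigidity of weak or no hyperbolicity algebraic
actions}, arXiv:1908.10496.

\bibitem{W2} Z.~J.~Wang, \emph{Local rigidity of higher rank partially hyperbolic
algebraic actions}, arXiv:1103.3077.

\bibitem{W3} Z.~J.~Wang, \emph{Multiple mixing and multiple fractional cohomological
equation: semisimple setting}, arXiv:2605.21173.

\end{thebibliography}
\end{document}
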